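# A short proof of the Jankowski–Wellner theorem on discrete monotone distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jankowski and Wellner found the limit laws in $\ell_2$ of the maximum likelihood and rearrangement estimators of a non-increasing mass function. They computed the limiting risks and showed that maximum likelihood is strictly better when the mass function has a flat stretch. We give a short, self-contained proof. The limit laws come from one deterministic inequality, obtained by clipping the sampling error. The risk formula comes from a one-step recursion, obtained by deleting the first or last step of a walk.

## 1. The theorem

Let $p_0\ge p_1\ge\cdots$ be a probability mass function on $\mathbb N=\{0,1,\dots\}$, with finite or infinite support $\mathcal S$. The *blocks* of $p$ are its level sets in $\mathcal S$. Each block $B$ is a finite interval, on which $p$ has a constant value $\theta_B>0$. Let $\hat p_n$ be the empirical mass function of $n$ independent observations from $p$.

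For $v\in\mathbb R^m$, put $V_j=v_1+\dots+v_j$ and $V_0=0$. Define two vectors in $\mathbb R^m$:

- $Rv$ is $v$ sorted into non-increasing order.
- $Gv$ lists the slopes on $[0,1],\dots,[m-1,m]$ of the least concave majorant of the points $(j,V_j)$, $0\le j\le m$.

Throughout, $T$ denotes either $R$ or $G$. The estimator $\hat p_n^T$ is obtained by applying $T$ to $\hat p_n$ on a finite initial segment containing the sample, and padding with zeros. By Lemma 1(b) below, the choice of segment does not matter. Thus $\hat p_n^R$ is the rearrangement estimator and $\hat p_n^G$ is the maximum likelihood, or Grenander, estimator. They vanish outside $\mathcal S$, so we index sequences by $\mathcal S$.

Let $T_p$ be the map that applies $T$ separately on each block. Put
$$
Y_n=\sqrt n\,(\hat p_n-p),\qquad Y_n^T=\sqrt n\,(\hat p_n^T-p),\qquad H_m=\sum_{j=1}^m\frac1j .
$$
Let $Y$ be the centred Gaussian sequence with the same covariance as $Y_n$, namely $E\,Y_xY_y=p_x\mathbf 1_{x=y}-p_xp_y$.

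**Theorem** (Jankowski and Wellner [1]).

**(i)** *We have $(Y_n,Y_n^R,Y_n^G)\Rightarrow(Y,R_pY,G_pY)$ in $(\ell_2)^3$. If $\sum_x\sqrt{p_x}<\infty$, this also holds in $(\ell_1)^3$.*

**(ii)** *The normalised risks satisfy*
$$
E\|Y_n^R\|_2^2\to E\|R_pY\|_2^2=E\|Y\|_2^2=1-\|p\|_2^2,
$$
$$
E\|Y_n^G\|_2^2\to E\|G_pY\|_2^2=\sum_B\theta_BH_{|B|}-\|p\|_2^2 .
$$

Since $\sum_B\theta_B|B|=1$, maximum likelihood improves on the other two estimators by $\sum_B\theta_B(|B|-H_{|B|})$. This is positive exactly when some block has at least two points. For the uniform law on $\{0,\dots,y\}$, the two risks are $y/(y+1)$ and $(H_{y+1}-1)/(y+1)$.

The theorem contains Theorem 3.8 of [1] and the $\ell_2$ risk formula of Proposition 4.5 there. We prove it in Section 3. Section 4 deduces the comparisons of [1] for the other losses, including strict stochastic domination.

## 2. Earlier proofs and what is new

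**The limit law.** The proof in [1] uses strong consistency, a Glivenko–Cantelli theorem for the two estimators, Skorokhod representation, an analysis of touchpoints, and a tail estimate. Anevski and Pastukhov [2] treat isotonic regression on countable pre-ordered sets and remove the need for strong consistency. They use the smallest gap between levels when the support is finite, and a separate argument when it is infinite. They do not treat $R$.

For $G$ in $\ell_2$ there is also an abstract route. One combines Zarantonello's directional derivative of a Hilbert space projection [3] with the directional delta method [4], and identifies the tangent cone. This does not cover $R$, which is not a metric projection, or convergence in $\ell_1$.

**The risk formula.** The proof in [1] uses a Gaussian decomposition, a long calculation over partitions (Lemma 6.3 there), and Sparre Andersen's theorem on the number of faces of a concave majorant [5]. Amelunxen, Lotz, McCoy and Tropp [6] obtain the underlying Gaussian identity from conic intrinsic volumes and reflection groups.

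The simplest earlier derivation I know is due to Soloff, Guntuboyina and Pitman [7]. They identify the law of each slope with that of an order statistic of the running means. Their proof quotes Sparre Andersen's equivalence principle, which matches the law of the time of an extremum with the law of an occupation time. Lemma 3 below is their equation (3.1).

**What is new.** The contribution is the proof, which makes two simplifications.

1. The clipping inequality (Lemma 2) compares $Y_n^T$ with $T_pY_n$ for every sample. It covers both estimators, all $\ell_k$ norms, and finite and infinite support at once. It needs no consistency theorem, exceptional event or differentiability theorem. It also gives the explicit error bound (3), which I have not seen before.
2. The risk formula is reduced to a recursion for one expected count (Lemma 3). Neither of Sparre Andersen's theorems is needed, and no individual slope distribution has to be found.

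The only outside results used in Section 3 are the finite-dimensional central limit theorem and textbook facts about integration and weak convergence.

**Borrowed ideas.** The fact that small errors leave different blocks separate is used in [1, 2]. Lemma 1 is classical, and its part (c) is proved by the argument of Crandall and Tartar [8]. Splitting on the sign of the final sum is an old device. It appears in Dyson's proof of Kac's formula [9] and in the inductive proof of the equivalence principle [10, §XII.8]. Here it is applied directly to the slopes, and only to a first moment.

## 3. The proof

### 3.1. Elementary properties of $R$ and $G$

Let $N_t(v)$ be the number of entries of $Gv$ that exceed $t$, with $N_t=0$ for the empty vector. Then
$$
N_t(v)\ \text{ is the first index } j\in\{0,\dots,m\}\text{ at which }V_j-tj\text{ is maximal.}\tag{1}
$$
Indeed, if $C$ is the majorant, then $C(s)-ts$ increases strictly up to $s=N_t(v)$ and does not increase afterwards. That point is a corner or an endpoint of $C$, so $C=V$ there, while $C\ge V$ at every index.

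**Lemma 1.** *For $T\in\{R,G\}$ and finite vectors $u,v$:*

(a) *$T$ preserves the sum of the entries and fixes non-increasing vectors. Also $T(\lambda v+c)=\lambda Tv+c$ for scalars $\lambda\ge0$ and $c$.*

(b) *If $\min u\ge\max v$, then $T$ maps the concatenation $(u,v)$ to $(Tu,Tv)$.*

(c) *If $u,v$ have the same length, then $\|Tu-Tv\|_k\le\|u-v\|_k$ for $1\le k\le\infty$.*

*Proof.* Part (a) is immediate, as is (b) for $R$. For $G$, every slope is an average of entries. So in (b) the two majorants, placed end to end, form a concave function. Any concave majorant of the whole walk dominates both pieces, so this function is the least one.

For (c), first note that $u\le v$ implies $Tu\le Tv$. This is clear for $R$. For $G$, let $j=N_t(u)$ and let $U$ denote the partial sums of $u$. By (1), $V_j-V_i\ge U_j-U_i>t(j-i)$ for all $i<j$. Hence $N_t(v)\ge N_t(u)$ for every $t$, which means $Gv\ge Gu$.

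Now take any $u,v$ and $t\ge0$, and let $w=\max(u,v+t)$ coordinatewise. Then $Tw\ge\max(Tu,Tv+t)$, so
$$
\sum_i\big((Tu)_i-(Tv)_i-t\big)_+\le\sum_i\big((Tw)_i-(Tv)_i-t\big)=\sum_i(u_i-v_i-t)_+ .
$$
Add the same inequality with $u$ and $v$ exchanged. Taking $t=0$ gives $k=1$, and taking $t=\|u-v\|_\infty$ gives $k=\infty$. Integrating against $k(k-1)t^{k-2}\,dt$ on $(0,\infty)$ gives the other cases. ∎

Applying (c) on each block shows that $T_p$ is a 1-Lipschitz map of every $\ell_k$ into itself, with $T_p0=0$.

### 3.2. Clipping and the limit law

For $x\in\mathcal S$, let
$$
\delta_x=\tfrac12\min\{|p_x-p_y|:\ y\in\mathbb N,\ p_y\ne p_x\}.
$$
The minimum is attained next to the block of $x$, so $\delta_x>0$.

**Lemma 2** (clipping). *For every sample and every $1\le k\le\infty$,*
$$
\|Y_n^T-T_pY_n\|_k\le2\,\big\|\,(|Y_n|-\sqrt n\,\delta)_+\big\|_k,\tag{2}
$$
*where the absolute value and positive part are taken coordinatewise.*

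*Proof.* Take an initial segment that consists of finitely many blocks and contains the sample. Outside it, both $Y_n^T$ and $T_pY_n$ equal $-\sqrt n\,p$. We may therefore restrict all vectors to this segment.

Put $h=\hat p_n-p$, and let $g_x$ be the point of $[-\delta_x,\delta_x]$ nearest to $h_x$. If $p_x>p_y$, then
$$
p_x+g_x\ge\tfrac12(p_x+p_y)\ge p_y+g_y .
$$
So $T(p+g)=p+T_pg$, by Lemma 1(b) and (a). Consequently
$$
T(p+h)-p-T_ph=\big[T(p+h)-T(p+g)\big]-\big[T_ph-T_pg\big].
$$
By Lemma 1(c), each bracket has norm at most $\|h-g\|_k=\|(|h|-\delta)_+\|_k$. Multiply by $\sqrt n$. ∎

*Proof of Theorem (i).* Let $r=2$, or let $r=1$ if $\sum_x\sqrt{p_x}<\infty$. In both cases $\sum_xp_x^{r/2}<\infty$.

We first recall why $Y_n\Rightarrow Y$ in $\ell_r$. Both $E|Y_{n,x}|^r$ and $E|Y_x|^r$ are at most $p_x^{r/2}$, so in particular $Y\in\ell_r$ almost surely. Let $\phi$ be bounded and 1-Lipschitz on $\ell_r$. Setting the coordinates beyond $M$ to zero changes each of $E\phi(Y_n)$ and $E\phi(Y)$ by at most $(\sum_{x>M}p_x^{r/2})^{1/r}$. This tends to zero uniformly in $n$, and the truncated vectors converge by the finite-dimensional central limit theorem.

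Next, with $\sigma^2=p_x(1-p_x)\le\frac14$, the binomial moments satisfy $EY_{n,x}^2\le p_x$ and $EY_{n,x}^4\le\sigma^2+3\sigma^4\le1$. Since $(|y|-c)_+\le\min(|y|,y^2/c)$ for $c>0$, Lemma 2 gives
$$
E\|Y_n^T-T_pY_n\|_r^r\ \le\ 2^r\sum_{x\in\mathcal S}\min\Big(p_x,\frac1{n\delta_x^2}\Big)^{r/2}.\tag{3}
$$
The right side tends to zero by dominated convergence. As $R_p$ and $G_p$ are continuous, the continuous mapping theorem and Slutsky's lemma prove (i). ∎

### 3.3. Deletion and the risk

**Lemma 3** (deletion). *Let $Z=(Z_1,\dots,Z_m)$ be exchangeable, and put $\bar Z_j=(Z_1+\dots+Z_j)/j$. For every Borel function $f\ge0$,*
$$
\sum_{i=1}^mEf\big((GZ)_i\big)=\sum_{j=1}^mEf(\bar Z_j).
$$

*Proof.* Fix $t\in\mathbb R$ and consider the walk with steps $Z_i-t$. If $\bar Z_m\le t$, its first maximum is not at time $m$, so we can delete the last step. If $\bar Z_m>t$, its first maximum is not at time $0$, so we can delete the first step. By (1),
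$$
N_t(Z_1,\dots,Z_m)=
\begin{cases}
N_t(Z_1,\dots,Z_{m-1}),&\bar Z_m\le t,\\
1+N_t(Z_2,\dots,Z_m),&\bar Z_m>t.
\end{cases}
$$
A cyclic shift preserves both the law of $Z$ and the value of $\bar Z_m$. When taking expectations, we may therefore replace $(Z_2,\dots,Z_m)$ by $(Z_1,\dots,Z_{m-1})$ in the second case. This gives
$$
EN_t(Z_1,\dots,Z_m)=EN_t(Z_1,\dots,Z_{m-1})+P(\bar Z_m>t).
$$
By induction, $\sum_iP((GZ)_i>t)=\sum_jP(\bar Z_j>t)$ for all $t$. So the finite measures $\sum_iP((GZ)_i\in\cdot)$ and $\sum_jP(\bar Z_j\in\cdot)$ coincide. Integrate $f$. ∎

Ties are allowed in Lemma 3, so it applies to multinomial counts as well as to Gaussian vectors.

*Proof of Theorem (ii).* Let $W$ be either $Y_n$ or $Y$. The coordinates of $W$ in a block $B$ are exchangeable. An average of $j$ of them has mean zero and variance $\theta_B/j-\theta_B^2$. Lemma 3 with $f(s)=s^2$ gives
$$
E\sum_{x\in B}(G_pW)_x^2=\theta_BH_{|B|}-|B|\theta_B^2 .\tag{4}
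$$
Summing over blocks gives $E\|G_pW\|_2^2=\sum_B\theta_BH_{|B|}-\|p\|_2^2$. Since $R_p$ only permutes coordinates, $E\|R_pW\|_2^2=1-\|p\|_2^2$.

In particular $E\|T_pY_n\|_2^2=E\|T_pY\|_2^2$ for every $n$. By (3) with $r=2$ and Minkowski's inequality, $E\|Y_n^T\|_2^2$ converges to this value. ∎

This completes the proof of the theorem. When $p$ is uniform, $Y_n^T=T_pY_n$, so the argument also shows that both risk formulas are exact for every $n$.

## 4. Other losses and strict domination

The next statement covers Corollaries 4.1–4.3 and 4.7 of [1], and the Hellinger part of Proposition 4.5. Write $d_H(q,p)^2=\frac12\sum_x(\sqrt{q_x}-\sqrt{p_x})^2$.

**Corollary.** *Let $2\le k\le\infty$, or let $1\le k\le\infty$ if $\sum_x\sqrt{p_x}<\infty$.*

(a) *The losses $\|Y_n\|_k$ and $\|Y_n^R\|_k$ converge to $\|Y\|_k$, and $\|Y_n^G\|_k$ converges to $\|G_pY\|_k$, in distribution and with all moments.*

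(b) *Suppose $\mathcal S$ is finite, and put $\|v\|_*^2=\sum_xv_x^2/p_x$. The same convergences hold for the three losses $\sqrt{8n}\,d_H(\cdot,p)$, with $\|\cdot\|_*$ in the limits. Moreover $\|Y\|_*^2\sim\chi^2_{|\mathcal S|-1}$ and $E\|G_pY\|_*^2=\sum_BH_{|B|}-1$.*

(c) *In each of these norms, $\|G_pY\|\le\|Y\|$. If all blocks are singletons, then $G_pY=Y$. Otherwise*
$$
P(\|G_pY\|>t)<P(\|Y\|>t)\qquad\text{for every }t>0,
$$
*so every moment of positive order is strictly smaller for $\|G_pY\|$.*

*Proof.* (a) Choose $r\le k$ as in the proof of Theorem (i). Convergence in distribution follows from that theorem, since $R_p$ preserves $\ell_k$ norms.

For the moments, Lemma 1(a) and (c) give $\|Y_n^T\|_k\le\|Y_n\|_k\le\|Y_n\|_r$. We use McDiarmid's inequality [11]: if changing any one of $n$ independent variables changes $F$ by at most $c$, then $P(F>EF+t)\le e^{-2t^2/(nc^2)}$ for $t>0$. For $F=\|Y_n\|_r$ we may take $c=2/\sqrt n$, and $EF\le(\sum_xp_x^{r/2})^{1/r}$. Hence every power of each loss is uniformly integrable.

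(b) For any of the three estimators $q$,
$$
8n\,d_H(q,p)^2=\sum_{x\in\mathcal S}\frac{4n(q_x-p_x)^2}{(\sqrt{q_x}+\sqrt{p_x})^2}\le\frac{4\|Y_n\|_2^2}{\min_{x\in\mathcal S}p_x}.
$$
By Theorem (i), the denominators in the sum tend to $4p_x$ in probability, and Slutsky's lemma gives the limits. The upper bound gives uniform integrability of all powers.

The weights $1/p_x$ are constant on blocks, so $R_p$ preserves $\|\cdot\|_*$ and $G_p$ is 1-Lipschitz for it. The covariance matrix of $(Y_x/\sqrt{p_x})_x$ is $I-\sqrt p\,\sqrt p^{\,\top}$, an orthogonal projection of rank $|\mathcal S|-1$. This gives the chi-squared law. For the last formula, divide (4) by $\theta_B$ and sum over blocks.

(c) Only the strict inequality remains to be proved. Let $x$ and $x+1$ lie in one block. With $e_x$ denoting the coordinate vectors, put
$$
d=e_{x+1}-e_x,\qquad \xi=\tfrac12(Y_{x+1}-Y_x),\qquad W=Y-\xi d .
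$$
Exchanging these two coordinates preserves the law of $Y$, fixes $W$, and changes the sign of $\xi$. So the jointly Gaussian $\xi$ and $W$ are uncorrelated, and hence independent. Also $\operatorname{Var}\xi=p_x/2>0$.

For $\xi\ge0$, the partial sums of $\xi d$ are non-positive and end at zero, so $G_p(\xi d)=0$. On the event $\{\|W\|\le t<\xi\}$ we therefore have
$$
\|G_pY\|=\|G_pY-G_p(\xi d)\|\le\|W\|\le t<\xi\le\|Y\|_\infty\le\|Y\|.
$$

It remains to check that $P(\|W\|\le t)>0$. Since $W$ takes values in a separable subspace, some ball of radius $t/2$ has positive probability. Two independent copies $W',W''$ both lie in that ball with positive probability, and then $\|W'-W''\|\le t$. Finally, $(W'-W'')/\sqrt2$ has the same law as $W$. ∎
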